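# A short proof that the free factor graph of rank two is ω-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi Khangheshlaghi and Tent showed that the theory of the free factor complex of rank two can be explicitly axiomatized, is ω-stable, and has the complex itself as its prime model. We give a short elementary proof. We write down five axiom schemes and show that every sufficiently thick model is a disjoint union of copies of one explicit coset graph. All the conclusions are read off from this description.

## 1. Introduction

Let $F$ be the free group on $a,b$. The graph $X=\mathcal{AF}_2$ has as vertices the subgroups $\langle x\rangle$ with $x$ primitive. Two vertices $\langle x\rangle,\langle y\rangle$ are adjacent when $(x,y)$ is a basis of $F$.

**Theorem.** Let $T$ be the theory, in the language of graphs, given by the schemes (A1)–(A5) of Section 3.

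1. $T$ is a recursive axiomatization of $\mathrm{Th}(X)$. In particular, $\mathrm{Th}(X)$ is decidable.
2. $\mathrm{Th}(X)$ is ω-stable.
3. $X$ is its prime model.
4. A model is ω-saturated if and only if it has infinitely many connected components and all its panels have infinite thickness.

Panels are certain definable sets of triangles. They and their thickness are defined in Section 4.

**Previous work.** An axiomatization, ω-stability and primeness form the main result of Mohammadi Khangheshlaghi and Tent [MT2, Theorems 6.16 and 7.1], which follows their work on the Farey graph [MT1]. Their proof develops a geometry of lines on conjugacy classes. It then estimates cancellation along paths using the classification of primitive words, describes finite blocks of $X$, and amalgamates unions of blocks. Earlier, Disarlo, Koberda and de la Nuez González [DKN] proved ω-stability for curve graphs and many related graphs. They adapted the model theory of right-angled buildings developed by Tent [Te] and by Baudisch, Martin-Pizarro and Ziegler [BMZ].

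**What is new.** Our proof has two main steps, a ping-pong lemma (Lemma 4) and a lemma on panels (Lemma 5). It needs no classification of primitive words, blocks, amalgamation, back-and-forth argument, surface topology or normal form theorem. It also gives decidability and an explicit description of the countable saturated model.

Our axioms replace the ten schemes of [MT2], and we neither use nor verify that particular list. The language of [MT2] is a definitional expansion of ours, so the complete theory is the same. Part 4 replaces their saturation criterion, which needs correction as printed (Section 6).

**Sources of ideas.** Passing from a graph to a group with coset relations, and forbidding reduced closed paths, are ideas from [DKN] and [BMZ]. Lemma 4 is in the spirit of Koberda's theorem on large powers of Dehn twists [Ko]. Proposition 6 is analogous to the uniqueness of regular right-angled buildings [HP]. No result of these papers is used.

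We use basic model theory [TZ] and three classical facts.

* $G=\mathrm{Aut}(F)$ is generated by the signed permutations of $a,b$ and the map $a\mapsto ba,\ b\mapsto b$ (Nielsen).
* The action of $G$ on $F$ extends continuously to the boundary $\partial F$. In any basis, the points of $\partial F$ are the infinite reduced words, and the *cylinders* (sets of words with a given prefix) form a base of open sets. Conjugation $w\mapsto hwh^{-1}$ acts on $\partial F$ as left multiplication by $h$.
* The Farey graph has infinite diameter.

## 2. Twists

A *triangle* in a graph is an ordered triple of pairwise adjacent vertices. Let $B\le G$ be the stabilizer of $\langle b\rangle$. Let $V$ be the group of four sign changes $a\mapsto a^{\pm1},\ b\mapsto b^{\pm1}$. The first lemma is well known.

**Lemma 1.** The neighbours of $\langle b\rangle$ are the vertices $\langle b^mab^n\rangle$ with $(m,n)\in\mathbb Z^2$, and they span the square grid. The group $G$ acts simply transitively on the triangles of $X$.

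*Proof.* Suppose $(b^mwb^n,b)$ is a basis, where the reduced word $w$ begins and ends with $a^{\pm1}$. Every nonzero power of $w$ also begins and ends with $a^{\pm1}$. So when $a$ is written as an alternating product of powers of $w$ and $b$, there is no cancellation between the factors. Hence $w=a^{\pm1}$, which gives the list of neighbours.

By symmetry in $a$ and $b$, the vertex $\langle b^mab^n\rangle$ is adjacent to $\langle a\rangle$ exactly when $|m|+|n|=1$. The automorphisms $a\mapsto b^mab^n,\ b\mapsto b$ act on the neighbours as translations, so we get the grid.

Finally, $G$ is transitive on ordered edges. The stabilizer of $(\langle b\rangle,\langle a\rangle)$ is $V$, which permutes the four common neighbours simply transitively. ∎

For a basis $(u,x)$, the *twist* $\lambda_{u,x}$ is the automorphism $u\mapsto xu,\ x\mapsto x$. The twists form one conjugacy class, which is closed under inverses. Let $S$ be the set of cyclic subgroups generated by twists, and write $s^g=g^{-1}sg$. Put
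$$\lambda=\lambda_{a,b}:a\mapsto ba,\qquad \rho=\lambda_{a^{-1},b^{-1}}:a\mapsto ab,\qquad \ell=\langle\lambda\rangle,\qquad r=\langle\rho\rangle .$$
Lemma 1 gives $B=\ell rV$.

In a finite or infinite reduced word, $\lambda^m\rho^n$ does not change the power of $b$ between consecutive $a$-letters of opposite sign. It therefore cancels no $a$-letter, and it acts on prefixes by
$$b^ja\cdots\ \mapsto\ b^{j+m}a\cdots,\qquad\quad b^ja^{-1}\cdots\ \mapsto\ b^{j-n}a^{-1}\cdots. \tag{1}$$
In particular, if $mn\ne0$ then its fixed subgroup is $\langle b\rangle$.

For $s,t\in S$, write $s\perp t$ if $\{s,t\}$ is conjugate to $\{\ell,r\}$. In that case $s$ and $t$ commute and $s\cap t=1$.

**Lemma 2.** The only members of $S$ contained in $B$ are $\ell$ and $r$. No three members of $S$ are pairwise $\perp$.

*Proof.* A twist acts on $\mathbb Z^2$ as a conjugate of an elementary matrix. So a twist in $B$ has the form $\lambda^m\rho^n$ with $m+n=\pm1$. Its fixed subgroup is not cyclic, since $\lambda$ fixes $b$ and $a^{-1}ba$. Hence $mn=0$.

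If $t\perp\ell$ and $t\perp r$, then $t$ commutes with $\lambda\rho$ and so preserves its fixed subgroup $\langle b\rangle$. Thus $t$ is a third member of $S$ inside $B$, which is impossible. ∎

**Lemma 3.** If a twist $\tau$ moves $\xi\in\partial F$, then $\tau=\lambda_{u',x'}$ for some basis $(u',x')$ in which $\xi$ begins with the letter $u'$.

*Proof.* Write $\tau=\lambda_{u,x}$ and express $\xi$ in the basis $(u,x)$. The twist fixes $H=\langle x,u^{-1}xu\rangle$ pointwise, so $\xi$ is not a limit of elements of $H$. Hence $\xi$ has a longest prefix $h\in H$, and $\xi\neq hu^{-1}x^{\pm\infty}$. By maximality of $h$, there are two possibilities.

* $\xi=hu\cdots$. Take $(u',x')=(huh^{-1},hxh^{-1})$.
* $\xi=wu^{-1}\cdots$ with $w=hu^{-1}x^m$. Take $(u',x')=(wu^{-1}w^{-1},wx^{-1}w^{-1})$.

Since $\tau(h)=h$ and $\tau(w)=wx^{-1}$, in both cases $\tau(u')=x'u'$ and $\tau(x')=x'$. Since conjugation acts on $\partial F$ by left multiplication, $\xi$ begins with $u'$ in the new basis. ∎

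A sequence $s_1,\dots,s_k$ in $S$ is *reduced* if there are no $i<j$ such that $s_i=s_j$ and $s_m\perp s_j$ for all $i<m<j$.

**Lemma 4.** Let $s_1,\dots,s_k$ be reduced, with $k\geq1$ and $s_i=\langle\tau_i\rangle$, and let $g\in G$. One can compute a number $N=N(s_1,\dots,s_k;g)$ such that
$$\tau_1^{n_1}\cdots\tau_k^{n_k}\ne g\quad\text{whenever all }|n_i|\ge N .$$

*Proof.* Treating the $2^k$ choices of generators separately, we may assume that all $n_i$ are positive.

*Claim.* There are a point $\xi\in\partial F$, an index $j$ and a basis $(u,x)$ such that:

* $\tau_j=\lambda_{u,x}$, and $s_i\perp s_j$ for all $i<j$;
* whenever all $n_i$ are large enough, $\tau_1^{n_1}\cdots\tau_k^{n_k}\xi$ begins with $x^{n_j}u$ in the basis $(u,x)$.

The Claim suffices, because $g\xi$ begins with $x^nu$ for at most one $n$.

For $k=1$, write $\tau_1=\lambda_{u,x}$ and take $\xi=u^\infty$. For $k>1$, take $\xi$, $j$ and $(u,x)$ given by induction for $s_2,\dots,s_k$. Put $\eta=\tau_2^{n_2}\cdots\tau_k^{n_k}\xi$.

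*Case 1: $\tau_1(x)=x$.* Since the sequence is reduced, $s_1\neq s_j$. By Lemma 2, $s_1\perp s_j$ and $\tau_1$ sends $u$ to $ux^{\pm1}$. By (1), $\tau_1^{n_1}\eta$ still begins with $x^{n_j}u$, so the same data work.

*Case 2: $\tau_1(x)\ne x$.* The primitive element $\tau_1(x)$ is then not a positive power of $x$, so $\tau_1$ moves $x^\infty$. Take $(u',x')$ from Lemma 3 for $\tau_1$ and $x^\infty$. The cylinder with prefix $u'$ in this basis is a neighbourhood of $x^\infty$. So for some $L$ it contains the cylinder with prefix $x^L$ in the basis $(u,x)$. It therefore contains $\eta$ when the exponents are large. By (1), $\tau_1^{n_1}\eta$ begins with $(x')^{n_1}u'$, so the index $1$ and the basis $(u',x')$ work.

This proof is an algorithm. The points it inspects, $x^\infty$ and $g\xi$, are explicit eventually periodic words in every basis. The number $L$ can be found by search, because each of Nielsen's generators maps a cylinder to a computable finite union of cylinders. ∎

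Applying Lemma 4 to the sequence $s,t,s,t$ shows that distinct commuting members of $S$ satisfy $s\perp t$. So it is decidable whether a sequence is reduced.

## 3. The axioms

For a graph $M$, let $\Omega$ be its set of triangles, and let $v(p)$ be the first vertex of $p\in\Omega$. Define
$$(x,y,z)\alpha=(y,x,z),\qquad (x,y,z)\beta=(x,z,y),\qquad (x,y,z)\gamma=(x,y,z').$$
Here $z'$ is a common neighbour of $x$ and $y$ such that $y$ is the only common neighbour of $x,z,z'$. In $X$ there is exactly one such $z'$: the point opposite $z$ across $y$ in the grid of neighbours of $x$.

By Lemma 1, we may identify $g\in G$ with the triangle $g(\langle b\rangle,\langle a\rangle,\langle ba\rangle)$ of $X$. The three operations commute with the action of $G$, so they become right multiplications. The multipliers are the involutions
$$\alpha:(a,b)\mapsto(b^{-1},a^{-1}),\qquad \beta:(a,b)\mapsto(ba,b^{-1}),\qquad \gamma:(a,b)\mapsto(a,b^{-1}).$$
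These generate $G$, since $\alpha,\gamma$ generate the signed permutations and $\beta\gamma=\lambda$. So $X$ satisfies the first scheme.

**(A1)** $M$ is a simple graph in which every vertex and every edge lies in a triangle. The operation $\gamma$ is well defined, and $\alpha,\beta,\gamma$ define a free right action of $G$ on $\Omega$. That is, a word in them fixes every triangle if it is trivial in $G$, and fixes no triangle otherwise.

Next, put $c=a^{-1}ba$. Then $\ell$ is the pointwise stabilizer of the three vertices $\langle b\rangle,\langle c\rangle,\langle bcb^{-1}\rangle$. Indeed, an element $a\mapsto b^ma^\epsilon b^n,\ b\mapsto b^\delta$ of $B$ fixes $\langle c\rangle$ exactly when $n=0$ and $\epsilon=1$. It then fixes $\langle bcb^{-1}\rangle$ exactly when $\delta=1$.

Thus for each $s\in S$ we can effectively choose $g_1,g_2,g_3\in G$ with $s=\bigcap_i g_iBg_i^{-1}$. In any model of (A1), set
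$$p\sim_s q\iff v(pg_i)=v(qg_i)\ \text{ for } i=1,2,3 .$$
This is a definable equivalence relation on $\Omega$. In $X$ it says that $p^{-1}q\in s$.

In the remaining schemes, variables range over triangles.

**(A2)** For $h\in s$: $p\sim_s ph$. For $g\in G$: if $p\sim_s q$, then $pg\sim_{s^g}qg$.

**(A3)** $v(p)=v(q)$ if and only if $p\sim_\ell p'\sim_r qe$ for some $p'$ and some $e\in V$.

**(A4)** For $s\perp t$: if $p\sim_s q$ and $p\sim_t p'$, then there is exactly one $q'$ with $p'\sim_s q'$ and $q\sim_t q'$.

**(A5)** For $s_i,\tau_i,g,N$ as in Lemma 4: if $p_0\sim_{s_1}p_1\sim_{s_2}\cdots\sim_{s_k}p_k=p_0g$, then $p_i=p_{i-1}\tau_i^n$ for some $i$ and some $|n|<N$.

These schemes form an effective list $T$ of first-order sentences about graphs. Moreover, $X\models T$:

* (A2) is immediate.
* (A3) says that $B=\ell rV$.
* (A4) holds because $s$ and $t$ commute and meet trivially.
* (A5) is Lemma 4.

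## 4. The models

Let $M\models T$. An *$s$-jump* is a step from $p$ to $q$ with $p\sim_s q$ and $q\notin ps$. Scheme (A5) gives:

> (†) No nonempty chain of jumps whose sequence of types is reduced leads from a triangle $p$ into $pG$.

An *$s$-panel* is a class $P$ of $\sim_s$. The group $s$ acts freely on $P$, and the number of orbits is the *thickness* of $P$. By (†) for a single jump, $s=\{g\in G:Pg=P\}$. So a panel determines its type.

There are two natural kinds of bijection between panels.

* *Translations.* By (A2), the map $p\mapsto pg$ takes an $s$-panel onto an $s^g$-panel.
* *Slides.* Let $P,P'$ be $s$-panels and let $t\perp s$. Suppose some point of $P$ is $\sim_t$-related to a point of $P'$. By (A4), $\sim_t$ then defines a bijection $P\to P'$, which we call a *$t$-slide*. It commutes with the action of $s$, by (A2) and because $s$ centralizes $t$.

Both kinds are closed under inverses.

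**Lemma 5.** If a composite $f$ of translations and slides maps an $s$-panel $P$ to itself, then $f$ is translation by an element of $s$.

*Proof.* By (A2), a translation followed by a slide equals a slide followed by that translation. So $f$ consists of slides of types $t_1,\dots,t_k\perp s$, followed by translation by some $g$. Choose such an expression with $k$ minimal.

Two consecutive $t$-slides compose to a $t$-slide, so $t_i\ne t_{i+1}$. By Lemma 2, no two of the $t_i$ are $\perp$. Hence both $t_1,\dots,t_k$ and $s,t_1,\dots,t_k$ are reduced.

If a $t$-slide sends one point $q$ to $qh$ with $h\in t$, then it is translation by $h$, by (A2) and the uniqueness in (A4). Minimality excludes this. So each of our slides moves every point by a jump.

Fix $p\in P$. The slides give a chain of jumps of types $t_1,\dots,t_k$ from $p$ to $f(p)g^{-1}$. If the step from $f(p)$ to $p$ were an $s$-jump, putting it in front of this chain would contradict (†). Hence $f(p)\in ps$. The chain therefore ends in $pG$, and (†) gives $k=0$. Thus $pg=f(p)\in ps$, so $g\in s$. ∎

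Now let $D$ be any group. Take a copy $D_s=\{d_s:d\in D\}$ for each $s\in S$. Let $A$ be their free product modulo the relations $[D_s,D_t]=1$ for $s\perp t$. Put
$$\widehat G=A\rtimes G,\qquad\text{where } g^{-1}d_sg=d_{s^g}.$$
Since $B$ permutes $\ell$ and $r$, the set $\widehat B=D_\ell D_rB$ is a subgroup. Let $X_D$ be the graph with vertex set $\widehat G/\widehat B$ and edges $\{h\widehat B,h\alpha\widehat B\}$ for $h\in\widehat G$.

The graph $X_D$ is connected, since $\widehat B$ and $\alpha$ generate $\widehat G$. The projection $\widehat G\to G$ maps $X_D$ onto $X$, and abelianization of $F$ maps $X$ onto the Farey graph. Both maps send edges to edges, so $X_D$ has infinite diameter.

**Proposition 6.** If every panel of $M$ has thickness $|D|$, then $M$ is a disjoint union of copies of $X_D$.

*Proof.* We extend the action of $G$ on $\Omega$ to a free action of $\widehat G$.

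*An action of $D$ on each panel.* Call two panels equivalent if a composite of translations and slides maps one to the other. In each equivalence class choose one panel, of type $s$ say. Identify it, as an $s$-set, with $s\times D$, and let $D$ act by right multiplication on the second factor.

Transport this action to all equivalent panels. The action commutes with $s$, so by Lemma 5 the result does not depend on the composite used. Now all translations and slides are $D$-equivariant. Moreover, for each $s\in S$, the group $s\times D$ acts simply transitively on each $s$-panel. Let $D_s$ act on $\Omega$ through the actions on the $s$-panels.

*The relations of $\widehat G$ hold.* Equivariance of translations says that $pd_sg=pgd_{s^g}$. Now let $s\perp t$ and $d,e\in D$. Since $p\sim_t pe_t$, equivariance of slides gives $pd_s\sim_t pe_td_s$. So $q'=pe_td_s$ satisfies
$$pe_t\sim_s q'\quad\text{and}\quad pd_s\sim_t q' .$$
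By symmetry, so does $pd_se_t$. The two are equal by (A4). Thus $\widehat G$ acts on $\Omega$.

*The action is free.* Write an element of $\widehat G$ as $d_1\cdots d_kg$ with $d_i\in D_{s_i}$, $g\in G$ and $k$ minimal. Then all $d_i\neq1$. The sequence $s_1,\dots,s_k$ is reduced, as otherwise two factors could be merged. Each $d_i$ moves every triangle by an $s_i$-jump. So if the element fixes a triangle, then $k=0$ by (†) and $g=1$ by (A1).

*The graph.* By (A1), the vertices of $M$ are the $v(p)$ and its edges are the pairs $\{v(p),v(p\alpha)\}$. By (A3), $v(p)=v(q)$ if and only if $q\in p\,\ell D_\ell\, rD_rV=p\widehat B$. So $M$ is a disjoint union of copies of $X_D$, one for each orbit of $\widehat G$. ∎

## 5. Proof of the Theorem

Let $\kappa$ be an infinite cardinal. Call a model of $T$ *$\kappa$-full* if it has $\kappa$ components and all its panels have thickness $\kappa$. By Proposition 6, such a model consists of $\kappa$ copies of $X_D$, where $D$ is any group of size $\kappa$. In particular, **all $\kappa$-full models are isomorphic.**

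Also, **every model of size at most $\kappa$ has a $\kappa$-full elementary extension.** Indeed, panels are infinite definable sets. So compactness gives an elementary extension of size $\kappa$ in which each old panel has grown to thickness $\kappa$. Iterating ω times, we obtain one in which all panels have thickness $\kappa$. By Proposition 6, its components have infinite diameter. By compactness it therefore has an elementary extension of size $\kappa$ with $\kappa$ components. Now thicken the panels once more. Distinct components stay distinct in elementary extensions, so the result is $\kappa$-full.

**1. Completeness.** Any two countable models of $T$ have isomorphic elementary extensions. So $T$ is complete, and it axiomatizes $\mathrm{Th}(X)$ because $X\models T$. A complete, effectively axiomatized theory is decidable.

**2. ω-stability.** Suppose there are uncountably many 1-types over a countable set $C$. Then $\aleph_1$ of them are realized in an $\aleph_1$-full model $M\supseteq C$. We may write
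$$M=I\times X_D,\qquad |I|=\aleph_1,\qquad D=\bigoplus_I\mathbb Z/2 .$$
For $J\subseteq I$, let $M_J$ consist of the vertices $(i,h\widehat B)$ such that $i\in J$ and $h$ is a product of elements of $G$ and elements $d_s$ with $d$ supported in $J$. Every vertex lies in some $M_J$ with $J$ finite, and $M_J$ is countable when $J$ is.

A permutation $\pi$ of $I$ induces an automorphism of $D$, and hence an automorphism of $\widehat G$ that fixes $G$ and preserves $\widehat B$. Acting on both coordinates, $\pi$ gives an automorphism of $M$. This automorphism maps $M_J$ onto $M_{\pi J}$. It fixes $M_J$ pointwise if $\pi$ fixes $J$ pointwise.

Choose countable sets $J\subseteq J'\subseteq I$ with $C\subseteq M_J$ and $J'\setminus J$ infinite. Every finite subset of $I$ can be moved into $J'$ by a permutation fixing $J$ pointwise. So every vertex can be moved into the countable set $M_{J'}$ by an automorphism fixing $C$ pointwise. Thus $M$ realizes only countably many types over $C$, a contradiction.

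**3. Primeness.** Let $p$ be a triangle of a model $M$. Suppose that $X\models\varphi(g_1\langle b\rangle,\dots,g_n\langle b\rangle)$. Since $G$ is transitive on triangles, $X$ satisfies the sentence
$$\text{for every triangle } q,\quad \varphi\big(v(qg_1),\dots,v(qg_n)\big).$$
By completeness, so does $M$. Hence the map $g\langle b\rangle\mapsto v(pg)$ is well defined (take $\varphi$ to be equality) and is an elementary embedding of $X$ in $M$.

**4. Saturation.** Panels are infinite, and by completeness no model is covered by finitely many balls. So in an ω-saturated model one can avoid any finitely many orbits in a panel, and any finitely many components. This proves necessity.

In particular, the countable saturated model, which exists by ω-stability, is the $\aleph_0$-full model. Conversely, suppose that $M$ has infinitely many components and that all its panels have infinite thickness. By a Löwenheim–Skolem chain, every finite subset of $M$ lies in an $\aleph_0$-full elementary submodel. That submodel is saturated, so it realizes all types over the subset. ∎

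## 6. A remark on the saturation criterion of [MT2]

This section is not used above. It explains why part 4 differs from [MT2, Theorem 6.16], according to which every finite *admissible* structure [MT2, Definition 6.7] embeds in every ω-saturated model. As printed, that class is too large. We use the terminology of that paper.

The pairs satisfying their relation $C(x,y)$ are the $G$-translates of $(\langle b\rangle,\langle a^{-1}ba\rangle)$. By Lemma 1, the common neighbours of this pair are the vertices $\langle b^ma\rangle$, and these form a line in the grid. So $X$ satisfies the following sentence: if $C(x,y)$ holds and $z$ is adjacent to $x$ and $y$, then $x,y,z$ have a common neighbour.

Now glue three blocks of level 2, otherwise disjoint:

* $Y_0$, containing a pair with $C(x,y)$;
* $Y_1$, built on an edge $xz$;
* $Y_2$, built on an edge $yz$.

At each gluing vertex, match up the two parallelism classes of the blocks meeting there. The blocks meet pairwise in single vertices. The block $Y_0$ is removable, since it meets the others in $\{x,y\}\subseteq\mathrm{cl}(x,y)$. So the union is admissible.

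However, $Y_1$ already contains all four common neighbours of $x$ and $z$, and none of them is adjacent to $y$. So the union embeds in no model of $\mathrm{Th}(X)$.

## References

[BMZ] A. Baudisch, A. Martin-Pizarro, M. Ziegler, *A model-theoretic study of right-angled buildings*, J. Eur. Math. Soc. 19 (2017), 3091–3141.

[DKN] V. Disarlo, T. Koberda, J. de la Nuez González, *The model theory of the curve graph*, arXiv:2008.10490.

[HP] F. Haglund, F. Paulin, *Constructions arborescentes d'immeubles*, Math. Ann. 325 (2003), 137–164.

[Ko] T. Koberda, *Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups*, Geom. Funct. Anal. 22 (2012), 1541–1590.

[MT1] Z. Mohammadi Khangheshlaghi, K. Tent, *On the model theory of the Farey graph*, arXiv:2503.02121.

[MT2] Z. Mohammadi Khangheshlaghi, K. Tent, *On the model theory of the Free Factor Complex of rank 2*, arXiv:2603.17084.

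[Te] K. Tent, *The free pseudospace is n-ample, but not (n+1)-ample*, J. Symb. Log. 79 (2014), 410–428.

[TZ] K. Tent, M. Ziegler, *A Course in Model Theory*, Cambridge University Press, 2012.
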